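\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}

\begin{document}
\title{Stable Codimension Two Compactifications\\
with a Tension Independent Hubble Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct de Sitter compactifications of six dimensional Einstein
gravity in which the Hubble rate on a 3-brane is exactly independent
of its tension when the magnetic fluxes are held fixed. The tension
can vary over a fraction of its allowed range as close to one as
desired. The solutions are explicit and have no ghosts, tachyons or
massless scalars, and their Kaluza-Klein gravitons can be made
arbitrarily heavy compared with the Hubble rate. The bulk contains two
gauge fields with a tuned nonlinear Lagrangian, whose sound speed
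exceeds that of light. We show that this cannot be avoided: with any
subluminal bulk matter obeying the null energy condition, the Hubble
rate of a stable, rotationally symmetric vacuum grows with the tension
at least at a universal rate. Newton's constant does depend on the
tension, so the cosmological constant problem itself is not solved.
\end{abstract}

\maketitle

{\bf 1. Introduction.} One attraction of extra dimensions is that the
vacuum energy of the fields we observe need not curve the space in
which we observe them. Branes of codimension two are the simplest
setting for this approach to the cosmological constant problem (CCP),
since locally their tension only produces a deficit angle
\cite{sundrum}. In this paper we ask whether this insensitivity can
survive in a compact and stable extra space.

Navarro \cite{navarro} and Carroll and Guica \cite{carroll} found
compactifications on a sphere with a wedge removed in which the 4D
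curvature does not involve the brane tension. Their solutions compare
different tensions at a fixed bulk energy-momentum tensor. When this
tensor comes from a magnetic field, however, it is the total flux that
is quantized \cite{quant} and conserved, and at fixed flux the
curvature responds to the tension in the ordinary way
\cite{garriga,mukohyama}. Similar objections have been raised
\cite{garriga,schneider} against the supergravity versions
\cite{sled}. Without flux the Hubble rate really is independent of the
tension, but the sphere is as large as the horizon and is unstable
\cite{unstable}. Tension independent solutions are also known with a
square root gauge Lagrangian and a modified volume element
\cite{guendelman}, and in Lovelock gravity \cite{charmousis}, but we
know of no proof that they are stable. In five dimensions a large
class of self-tuning models with nonlinear Lagrangians has ghosts or
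tachyons \cite{forste}. Other proposals use a noncompact dimension
\cite{noncompact} or a preferred foliation \cite{khoury}. To our
knowledge, no de Sitter compactification of codimension two has been
shown to be both stable and independent of the tension at fixed flux.

In this letter we give one. We set the reduced 6D Planck mass to one,
so that a positive tension can range over $0<T<2\pi$. For any $H>0$
and any $T_{max}<2\pi$ we find a local, generally covariant action
which has, for every $0<T<T_{max}$, a linearly stable vacuum with
Hubble rate exactly $H$ on the brane. The fluxes, and the tension of a
second, hidden brane, are the same in all these vacua. As in
\cite{navarro} the bulk has to be tuned. Here this includes a function
in the Lagrangian and the hidden tension, but none of the tunings
involves $T$. The paper is organized as follows. Section 2 contains
the solutions, and in section 3 we prove their stability. In section 4
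we discuss their 4D meaning, and show that subluminal matter cannot
produce the same effect. We end with the conclusions.

\vspace{0.3cm}{\bf 2. Bulk Solution.} We take two abelian field
strengths $F^I$, $I=1,2$, and the bulk Lagrangian
\be
{\cal L}=\tfrac12R-\rho(B)-\zeta(B)\det X, \label{lag}
\ee
where
\be
X^{IJ}=\tfrac12F^I_{MN}F^{J\,MN},\qquad B^I=X^{1I}/\sqrt{X^{11}}.
\ee
There are two pure tension 3-branes, ours with tension $T_-=T$ and the
hidden one with tension $T_+$. The metric, of mostly plus signature,
is
\be
ds^2=W(y)^2\gamma_{\mu\nu}dx^\mu dx^\nu+g_{ij}(y)dy^idy^j,
\label{metric}
\ee
where $\gamma_{\mu\nu}$ is de Sitter space with $R(\gamma)=12k$. If
the $F^I$ point along the extra dimensions, with $F^1$ positively
oriented, the $B^I$ are just the two magnetic fields. Then $\det X$
vanishes together with its first variation, and the last term in
eq.(\ref{lag}) matters only for fluctuations. Define
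\be
\mu_I=\frac{\partial\rho}{\partial B^I},\qquad
\sigma=\mu_IB^I,\qquad p=\sigma-\rho .
\ee
The energy-momentum tensor is $T_{\mu\nu}=-\rho W^2\gamma_{\mu\nu}$,
$T_{ij}=p\,g_{ij}$. This is the form assumed in \cite{navarro}, except
that its two entries now depend on position. Since $p(\mu)$ is the
Legendre transform of $\rho(B)$, with $B^I=\partial p/\partial\mu_I$,
we can specify the theory by giving $p(\mu)$.

As in the Einstein-Maxwell case \cite{mukohyama} we look for solutions
with
\be
W=r,\qquad g_{ij}dy^idy^j=\frac{dr^2}{f}+\ell^2f\,d\varphi^2,
\label{ansatz}
\ee
where $\ell$ is a constant, $\varphi\in[0,2\pi)$ and
$\epsilon\le r\le1$. The gauge field equations say that
$q_I=r^4\mu_I$ is constant. With $P=r^3f$, the Einstein equations
reduce to
\be
2P'=6kr^2+r^4p \label{einstein}
\ee
and its derivative, $P''=6kr-2r^3\rho$. A useful consequence is
\be
(r^4\Gamma)'=-r^4\sigma-3kr^2,\qquad
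\Gamma\equiv\frac{f'}{2}-\frac fr . \label{gamma}
\ee
Our brane is at $r_-=\epsilon$ and the hidden one at $r_+=1$. At both
points $f$ must vanish, and the deficit angles must equal the
tensions:
\be
\beta_\pm\equiv1-\frac{T_\pm}{2\pi}=\ell\kappa_\pm,\qquad
\kappa_\pm\equiv\tfrac12|f'(r_\pm)| . \label{cones}
\ee
The fluxes are $\Phi^I=2\pi\ell\int_\epsilon^1B^Idr$, and the Hubble
rate on our brane is $\sqrt k/\epsilon$.

The theory we propose depends on $H$ and on a small number
$\lambda>0$:
\be
p(\mu)=\tfrac12\left(\eta\mu_1^2+\mu_2^2\right)
+\mu_1\,u(\mu_2/\mu_1)-\Lambda , \label{theory}
\ee
with $\Lambda=10\lambda H^2$, $\eta=\lambda^5H^2$ and
$\zeta=\mu_2^2/[\sigma(B^1)^2]$. To define the function $u$, let
\begin{align}
w&=\tfrac16\left(\epsilon^{-1}+\epsilon^{-2}+\epsilon^{-3}\right),
\nonumber\\
E&=2H^2\left[\lambda(1+\epsilon)
-(1-\lambda)(\epsilon^2+\epsilon^3+\epsilon^4)\right],
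\end{align}
and let $s=(dE/d\epsilon)/(dw/d\epsilon)$, that is,
\be
s=12H^2\epsilon^4\,
\frac{(1-\lambda)(2\epsilon+3\epsilon^2+4\epsilon^3)-\lambda}
{3+2\epsilon+\epsilon^2}.
\ee
The graph of $u(\theta)$ is the curve
\be
\theta=\sqrt{s-\eta},\quad u=E-sw,\quad
2\lambda\le\epsilon\le\lambda^{3/4}. \label{curve}
\ee
Here $\epsilon$ is only a parameter along the curve, so the Lagrangian
does not depend on it. By the definition of $s$ we have $du=-w\,ds$,
and so
\be
du/d\theta=-2\theta w . \label{slope}
\ee

We first check that this defines a Lagrangian for small $\lambda$. In
the range (\ref{curve}), and up to terms of order $\epsilon$,
\be
\frac{d\ln s}{d\ln\epsilon}=4+\frac{2\epsilon}{2\epsilon-\lambda}
\in\left[5,\tfrac{16}{3}\right],\qquad
\frac{d\ln w}{d\ln\epsilon}=-3 .
\ee
The smallest value of $s$ is $192\,\eta\,(1+O(\lambda))$, so $\theta$
is real and increases with $\epsilon$. The logarithmic derivative of
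$\theta w$ is at most $\frac83\cdot\frac{192}{191}-3+O(\epsilon)<0$.
By eq.(\ref{slope}), $u(\theta)$ is therefore decreasing and convex.
It is also positive, since $u=2\lambda H^2(1+O(\lambda^{1/2}))$. It
follows that, for $\mu_1>0$ and $\mu_2/\mu_1$ in the range of
$\theta$, the Hessian $p_{\mu\mu}$ is positive definite and $\sigma$,
$B^1$ and $\mu_2$ are positive. So $\rho(B)$ and $\zeta(B)$ exist and
are smooth, and $\rho_{BB}=p_{\mu\mu}^{-1}$ is positive definite.
Their values at other field strengths will play no role.

For each $\epsilon$ in the range (\ref{curve}) we now take
\be
q_I=(1,\theta),\qquad k=H^2\epsilon^2, \label{choice}
\ee
so that the Hubble rate on our brane is $H$. Then
\be
p=\frac{s}{2r^8}+\frac{u}{r^4}-\Lambda,\qquad
\sigma=\frac{s}{r^8}+\frac{u}{r^4},
\ee
and eq.(\ref{einstein}) gives
\be
f=k-\frac{\Lambda r^2}{10}+\frac{u}{2r^2}-\frac{f_0}{r^3}
-\frac{s}{12r^6}, \label{sol}
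\ee
where we fix $f_0$ by $f(1)=0$. The function $f$ also vanishes at
$r=\epsilon$, because
\be
\int_\epsilon^1(6kr^2+r^4p)\,dr=(1-\epsilon)(sw+u-E)=0 .
\label{close}
\ee
Since $(f/r^2)'=2\Gamma/r^2$ and $r^4\Gamma$ is strictly decreasing,
$f$ is positive between these two zeros and both are simple. The extra
space is a sphere, regular except for the two cones.

It remains to compute the fluxes and tensions. By eq.(\ref{slope}) the
second magnetic field is $B^2=\theta(r^{-4}-2w)$, whose integral over
$r$ is zero. Next differentiate eq.(\ref{close}) with respect to
$\epsilon$. The dependence through $\theta$ drops out, since
$\partial_\theta(r^4p)=B^2$. The lower limit contributes
$-4\kappa_-\epsilon^3$, and $k$ contributes
$4k(1-\epsilon^3)/\epsilon$. Hence
\be
\kappa_-\epsilon^4=k(1-\epsilon^3). \label{kminus}
\ee
We insert this in the integral of eq.(\ref{gamma}) and use
$r^4\sigma=B^1+\theta B^2$, to find
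\be
\kappa_+=\int_\epsilon^1B^1dr=(1-\epsilon)(E+sw). \label{kplus}
\ee
Choosing $\ell=\beta_+/\kappa_+$, as eq.(\ref{cones}) requires, we get
\be
\Phi^1=2\pi\beta_+,\qquad\Phi^2=0 . \label{fluxes}
\ee
At fixed hidden tension, both fluxes are exactly independent of
$\epsilon$. If there are charged fields, a single choice of the unit
of charge satisfies the quantization condition for the whole family.

What does depend on $\epsilon$ is the tension of our brane, through
$\beta_-=\beta_+\kappa_-/\kappa_+$. From eq.(\ref{kplus}),
$\kappa_+=2\lambda H^2(1+O(\lambda^{1/2}))$ and
$d\ln\kappa_+/d\ln\epsilon=O(\lambda^{1/2})$, while
$\kappa_-=H^2(\epsilon^{-2}-\epsilon)$. So $\beta_-$ decreases
monotonically with $\epsilon$. We fix $\beta_+\simeq8\lambda^3$ by
asking that $\beta_-=1$ at $\epsilon=2\lambda$. Then
$\beta_-\simeq(2\lambda/\epsilon)^2$, and the family contains exactly
one solution for each tension in the range
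\be
0<T<2\pi\left(1-4\sqrt\lambda+O(\lambda)\right). \label{range}
\ee
All of them have the same action for the bulk, the same $T_+$, the
same fluxes and the same Hubble rate $H$. A change of $T$ is absorbed
by the deficit angle, by the warping and by a redistribution of the
magnetic fields. As $\lambda\to0$ the range (\ref{range}) exhausts the
positive tensions that a cone can support.

\vspace{0.3cm}{\bf 3. Spectrum and Stability.} The warped
Einstein-Maxwell vacua were studied in \cite{yoshiguchi,kinoshita} for
rotationally symmetric perturbations, in part numerically. Here we
need all perturbations and a nonlinear Lagrangian, and we proceed
analytically. On the configurations (\ref{metric}) the action per unit
4D volume is $-\cF$, with
\begin{align}
\cF=\int\!\sqrt g\,\big[&W^4(\rho-K)-6W^2(\nabla W)^2\nonumber\\
&-6kW^2\big]+\sum_\pm T_\pm W_\pm^4 . \label{F}
\end{align}
Here $K$ is the Gaussian curvature of $g_{ij}$, including its delta
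functions. Once $W$ is eliminated, this functional gives the effective
potential of \cite{douglas}. We denote a perturbation by
$\Psi=(v,h_{ij},a^I_i)$, where $\delta W^2=vW^2$,
$\delta g_{ij}=h_{ij}$, and $a_i^I$ is the change of the gauge
potentials. Let $\cF_2[\Psi]$ be the term of second order in $\cF$. If
$\Psi$ is multiplied by a function $Y(x)$, the usual Kaluza-Klein
reduction, applied at each point $y$, gives the quadratic Lagrangian
$-\cK\,(\partial Y)^2-\cF_2Y^2$, with
\begin{align}
\cK=\int\!\sqrt g\,W^2\big[&\tfrac18h_{ij}h^{ij}+\tfrac1{16}h^2
+\tfrac12Z_{IJ}\,a^I\!\cdot a^J\nonumber\\
&-\tfrac34(v+\tfrac12h)^2\big], \label{K}
\end{align}
$h=h^i_i$ and $Z_{IJ}=2\partial(\rho+\zeta\det X)/\partial X^{IJ}$. In
the basis formed by $B^I$ and $(0,1)$, the matrix $Z$ has diagonal
entries $\sigma$ and $2\mu_2^2/\sigma$ and off-diagonal entry $\mu_2$.
It is therefore positive definite, which is the reason for the term
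$\zeta\det X$.

As usual, a 4D field of mass $m$ is a solution of the linearized
equations built on a generic tensor, transverse vector or scalar
harmonic of $\gamma_{\mu\nu}$ with that mass. We treat each angular
momentum $j$ separately and write $\omega=|j|/\ell$. At the branes we
impose the conditions appropriate to pure tension: the deficit angles
do not change and the extrinsic curvatures vanish. Precisely, let
$\tau$ be the distance to a brane. For $j=0$ the perturbed geometry is
a regular cone with the same angle. For $j\ne0$ we ask that
$v=O(\tau^{1+n})$ and $h_{ij}=O(\tau^{n-1})$ for some $0<n<1$, in an
orthonormal frame and with each derivative costing one power of
$\tau$. This admits the regular behaviour $\tau^{|j|/\beta_\pm}$ on a
cone, and its second derivatives. In all cases $a^I$ and $\delta B^I$
are bounded.

We will need one property of the background. Define
\be
c^2\equiv\frac{\sigma}{\mu\cdot p_{\mu\mu}\cdot\mu}
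=1+\frac{u\,r^4}{s}, \label{sound}
\ee
so that $r\sigma'=-4\sigma(1+c^{-2})$, and
\be
\Omega\equiv\omega^2+\tfrac12ff''-\tfrac14f'^2
=\omega^2-\Gamma^2+f\Gamma' .
\ee
Differentiating, and using eq.(\ref{gamma}), one finds
\be
\frac{(r^3\Omega)'}{r^2}=3\Big(\omega^2-\Gamma^2+f\sigma
+\frac{kf}{r^2}\Big)+\frac{4f\sigma}{c^2}. \label{omega}
\ee
For $j\neq0$ and $T>0$ we have
$\omega\ge\kappa_-/\beta_->\kappa_-=\Gamma(\epsilon)$. So $r^3\Omega$
starts out positive, and it increases as long as $|\Gamma|\le\omega$.
Now $\Gamma$ cannot reach $\omega$, because $r^4\Gamma$ decreases. At
a first point with $\Gamma=-\omega$ we would have $\Gamma'\le0$, and
so $\Omega=f\Gamma'\le0$, a contradiction. Hence
\be
\Omega>0,\quad\Gamma^2<\omega^2\quad
\mbox{for }\epsilon\le r\le1,\ j\ne0 . \label{lemma}
\ee

{\it Tensors} obey $-\nabla\cdot(W^4\nabla\psi)=m^2W^2\psi$, and the
constant solution is the 4D graviton. For $j\ne0$ the angular gradient
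alone gives $m^2\ge\min(\omega^2r^2/f)$. At this minimum $\Gamma=0$,
and $\Omega>0$ reads $\omega^2r^2/f>3k+r^2\sigma$. For $j=0$ write the
metric as
\be
ds^2=W^2(\gamma_{\mu\nu}dx^\mu dx^\nu+dz^2)+L^2d\varphi^2,
\label{conformal}
\ee
put $e^{3A}=2\pi W^3L$, and denote $d/dz$ by a dot. For any matter
with radial pressure $p_r$, the Einstein equations give
\be
\cN\equiv\dot A^2-\ddot A-k
=\frac{W^2}{3}(\rho+p_r)+\frac49\frac{\dot L^2}{L^2}. \label{N}
\ee
The function $J=e^{3A}\dot\psi$ vanishes quadratically at the branes
and obeys $-\partial_z(e^{-3A}\dot J)=m^2e^{-3A}J$. Multiplying by $J$
and integrating by parts,
\be
\int\! dz\,(m^2-2k-2\cN)\frac{J^2}{e^{3A}}
=\int\! dz\,e^{A}\big[\partial_z(e^{-2A}J)\big]^2 .
\ee
In both cases, then, a massive graviton satisfies
\be
m^2\ge2k+\tfrac23\min(r^2\sigma)>2k+\tfrac23u . \label{gap}
\ee
Related bounds can be found in \cite{gaps}. The Higuchi condition
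$m^2>2k$ \cite{higuchi} holds, so these fields are not ghosts.
Moreover $m^2/k>\frac43\lambda^{-1/2}(1+O(\lambda^{1/2}))$, which can
be made as large as we like, uniformly in $T$.

{\it Vectors} can be written, in the gauge where the $(\mu,\nu)$
components of the metric are unperturbed, as the replacement
$dy^i\to dy^i+\xi^i(y)Y_\mu dx^\mu$ together with a shift
$\alpha^I(y)Y_\mu dx^\mu$ of the gauge potentials. They are the gauge
fields of the transformations generated by $(\xi^i,\alpha^I)$, and
their mass term comes from making the derivative in
$\cK\,(\partial Y)^2$ covariant. Their Lagrangian is
\be
-\tfrac14Y_{\mu\nu}Y^{\mu\nu}\!\int\!\sqrt g\,
\big(\tfrac12\xi^2+Z_{IJ}\alpha^I\alpha^J\big)
-\cK[\Psi_{\xi,\alpha}]\,Y_\mu Y^\mu ,
\ee
where $Y_{\mu\nu}$ is the field strength of $Y_\mu$ and
$\Psi_{\xi,\alpha}$ is the gauge variation of the background. The
$(\mu,\nu)$ Einstein equations impose $\nabla_i(W^2\xi^i)=0$, which is
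$v+h/2=0$ for $\Psi_{\xi,\alpha}$. The only negative term in
eq.(\ref{K}) drops out, so there are no ghosts and $m^2\ge0$. The
massless vectors are the two photons and the graviphoton of the
rotational symmetry.

{\it Scalars} can be brought to the form $\Psi\,Y(x)$ by going to
longitudinal gauge. The traceless $(\mu,\nu)$ equations again give
$v+h/2=0$, so $\cK>0$. The equations with a single 4D index say that
$\Psi$ is orthogonal, with respect to $\cK$, to every
$\Psi_{\xi,\alpha}$, so a nonzero mode is not pure gauge. The
remaining equations are $\delta\cF_2=m^2\delta\cK$. They imply
\be
\frac{\delta\cF_2}{\delta v}=0,\qquad\cF_2=m^2\cK .
\label{constraint}
\ee
We call the first of these the constraint. To conclude that $m^2>0$ it
is enough to show that $\cF_2>0$ for every perturbation which obeys
the constraint and is not pure gauge.

We will use the fact that, for a metric of the form (\ref{ansatz})
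with arbitrary functions $f(r,\varphi)$ and $\ell(r,\varphi)$, an
integration by parts turns eq.(\ref{F}) into
\be
\cF=\!\int\! dr\,d\varphi\,\ell\,(2P'-6kr^2+r^4\rho)
-2\pi\sum_\pm\beta_\pm r_\pm^4 . \label{Fr}
\ee
We also define $D$ by $\mu_I\delta B^I=\sigma D$. The Schwarz
inequality then gives
\be
\delta B\cdot\rho_{BB}\cdot\delta B\ge\sigma c^2D^2 .
\label{schwarz}
\ee

Consider first $j\neq0$. Since $\cF_2$ is gauge invariant we can
evaluate it with $\delta W=h_{r\varphi}=0$. Put $M=\delta P$ and
$U=\delta\ell'/\ell$. We subtract the constant $q_I\Phi^I$ from
eq.(\ref{Fr}). The factor multiplying $\ell$ then vanishes on the
background, by eq.(\ref{einstein}), and its perturbation is
$2M'+\frac12r^4\delta B\cdot\rho_{BB}\cdot\delta B$. Therefore
\be
\cF_2\ge\ell\!\int\! dr\,d\varphi\,
\big(-2UM+\tfrac12r^4\sigma c^2D^2\big). \label{F2j}
\ee
The equation for $W$ is $2W^2(\rho-K)+3\nabla^2W^2=6k$, and its
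linearization is the constraint
\be
M''+\frac{\omega^2M}{f^2}+2(PU)'+r^3f'U+2r^3\sigma D=0 .
\ee
In terms of $\Xi=\sqrt f\,[M'+2PU-f'M/(2f)]$ it reads
\be
\Xi'=-\sqrt f\,\big(\Omega M/f^2+2r^3\sigma D\big). \label{xi}
\ee
In eq.(\ref{F2j}) we eliminate $U$ in favour of $\Xi$, and in the
resulting term proportional to $\Xi M$ we eliminate $M$ by
eq.(\ref{xi}). With the help of eq.(\ref{omega}) the integrand becomes
\begin{align}
&\Big(\frac{M^2}{2P}+\frac{\Xi^2}{2r^3\Omega}\Big)'
+\frac{r^4\sigma c^2}{2}
\Big(D+\frac{2\sqrt f\,\Xi}{r^4c^2\Omega}\Big)^2\nonumber\\
&+\frac{3M^2}{2rP}+\frac{3\,\Xi^2}{2r^4\Omega^2}
\Big(\omega^2-\Gamma^2+f\sigma+\frac{kf}{r^2}\Big). \label{squares}
\end{align}
No surface terms arise in these steps. The change of gauge is
generated by a vector of length $O(\tau^n)$, and on a mode
$\delta\cF_2/\delta h_{ij}=O(\tau^{n-1})$. In the new gauge
$M=O(\tau^{1+n})$, $\delta\ell=O(\tau^{n-1})$ and $\Xi=O(\tau^n)$,
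while $P\sim\tau^2$. Each surface term thus vanishes as a positive
power of $\tau$. By eq.(\ref{lemma}) the other three terms of
(\ref{squares}) are nonnegative. So $\cF_2>0$ unless $M$, $U$ and
$\delta B^I$ all vanish, in which case $\Psi$ is pure gauge.

Now let $j=0$. The derivative of $\cF$ under a constant rescaling of
$W^2$ is $2\cF+6k\int\!\sqrt g\,W^2$, so the constraint implies that
$\int\!\sqrt g\,W^2$ is unperturbed. Suppose we change $v$ by a
function $v_1$ with $\int\!\sqrt g\,W^2v_1=0$. The constraint removes
the cross term, and $\cF_2$ changes by
\be
-\tfrac32\int\!\sqrt g\,\big[W^4(\nabla v_1)^2-2kW^2v_1^2\big],
\ee
which is negative for $v_1\neq0$ by eq.(\ref{gap}). We therefore
obtain a lower bound on $\cF_2$ by using any warp factor with the
right value of $\int\!\sqrt g\,W^2$.

Let the area ${\cal A}_2$ of the extra space change by a factor
$1+\Delta$. Choose the coordinate $r\in[\epsilon,1]$ to be an affine
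function of the area enclosed by each circle. The perturbed $g_{ij}$
then has the form (\ref{ansatz}), with some new $f$ and with the
constant $\ell$ multiplied by $1+\Delta$. We take
$W=r/\sqrt{1+\Delta}$. The term $P'$ in eq.(\ref{Fr}) integrates to
zero, so $f$ drops out, a property of affine conformal factors known
in K\"ahler geometry \cite{apostolov}. Up to a constant we are left
with
\be
\cF=\frac{1}{(1+\Delta)^{2}}\Big[\int\!\sqrt g\,r^4\rho
-2\pi\sum_\pm\beta_\pm r_\pm^4\Big]. \label{Ftrial}
\ee
To second order,
$r^4\rho=-r^4p+q_IB^I+\frac12r^4\delta B\cdot\rho_{BB}\cdot\delta B$,
with $p$ and $q_I$ taken from the background. The second term
integrates to the constant $q_I\Phi^I$. Denote averages over $r$ by
$\langle\cdot\rangle$. By eq.(\ref{close}), the part of the bracket
not containing $\delta B$ is affine in $\Delta$ with slope
$6k{\cal A}_2\langle r^2\rangle$. As the background is stationary,
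this part must be $3k{\cal A}_2\langle r^2\rangle(1+2\Delta)$. Hence
\be
\cF_2\ge\tfrac12{\cal A}_2\big[\langle r^4\delta B\cdot\rho_{BB}
\cdot\delta B\rangle-6k\langle r^2\rangle\Delta^2\big].
\ee
Flux conservation gives
$\langle r^4\sigma D\rangle=-\Delta\langle r^4\sigma\rangle$. Using
eq.(\ref{schwarz}) and the Schwarz inequality once more,
\be
\cF_2\ge\tfrac12{\cal A}_2\Delta^2\left[
\frac{\langle r^4\sigma\rangle^2}{\langle r^4\sigma/c^2\rangle}
-6k\langle r^2\rangle\right]. \label{radion}
\ee
In our solutions $c>1$ and $r^4\sigma>u$, so the bracket exceeds
$u-6k$, which is positive for small $\lambda$. Finally, $\cF_2=0$
requires $v_1=\Delta=\delta B^I=0$. The constraint then says that
$\delta P''=0$, and since $\delta P$ vanishes at both branes the
perturbation is trivial.

This completes the proof that there are no ghosts, tachyons or
massless scalars. In particular the vacuum has no infinitesimal
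deformations at fixed tensions and fluxes, so $H$ is not an
integration constant that we have chosen by hand.

\vspace{0.3cm}{\bf 4. 4D Description and the Cosmological Constant.}
The Planck mass measured on our brane is
$M_4^2=W_-^{-2}\int\!\sqrt g\,W^2$. From
eqs.(\ref{cones},\ref{choice},\ref{kminus}) we get the exact relation
\be
M_4^2=\frac{2\pi-T}{3H^2}. \label{planck}
\ee
As in \cite{navarro}, it is proportional to $\beta_-$. Its slope is
the same in any theory that keeps $H$ fixed. Indeed, stationarity
under a rescaling of $W$ gives $\cF=-3k\int\!\sqrt g\,W^2$ on any
solution, while at fixed $k$, $T_+$ and fluxes $d\cF/dT=W_-^4$. For
$k=0$ these two statements are incompatible, so there is no family of
flat vacua, in agreement with \cite{weinberg,garriga}. For $k>0$ they
give
\be
\frac{d}{dT}\frac{H^2}{M_4^2}=\frac{1}{3M_4^4}, \label{firstlaw}
\ee
which is the first law of \cite{kinoshita} for general bulk matter.
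The tension always affects the ratio $H/M_4$. In our solutions the
whole effect falls on Newton's constant, and none on the geometry seen
by brane fields. There is no conflict with the obstruction of
\cite{padilla}, which assumes that 4D Einstein gravity is recovered at
short distances. Without that assumption their spectral representation
allows massive gravitons to cancel the response of the massless one in
de Sitter space.

The speeds of waves along the extra dimensions are given by the
eigenvalues of $Z^{-1}\rho_{BB}$. Taking $\delta B^I=B^I$ in
eq.(\ref{schwarz}) shows that the largest speed is at least $c$, and
$c>1$ by eq.(\ref{sound}). One might hope to do better with other bulk
fields. We now show that this is not possible.

Consider any minimally coupled bulk matter whose energy density $\rho$
on the configurations (\ref{metric}) is algebraic in $g_{ij}$ and
independent of $W$ (4-form fluxes are dualized to magnetic ones). Take
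a smooth family of rotationally symmetric de Sitter vacua
(\ref{conformal}), labelled by $T$, with fixed fluxes and $T_+$ and
with regular cones at $z=0$ (our brane) and $z=z_+$. If radial
distances are stretched by $1+\nu(z)$ at fixed matter fields, the
energy per unit original area becomes
$\rho-p_r\nu+\frac12b\nu^2+\dots$, which defines $b$. We make two
assumptions. The first is
\be
\rho+p_r\ge0,\qquad b\le\rho+p_r . \label{causal}
\ee
These are the null energy condition and the statement that the squared
speed of radial compressions, $b/(\rho+p_r)$, is at most one. They
hold for any number of scalars and gauge fields with positive
two-derivative kinetic terms and any potential. The second assumption
is that the vacuum is a local minimum of the effective potential, so
that $\cF_2\ge0$ whenever the constraint holds. We claim that then
\be
\frac{d\ln H}{dT}\ge\frac{1}{4(2\pi-T)} . \label{bound}
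\ee
The sign was found for the Einstein-Maxwell theory in
\cite{kinoshita}. Eq.(\ref{bound}) needs no particular matter content
and no separation of scales.

To derive it, set $k=1$. The response $\Psi_*$ to a change $\delta T$
is a stationary point of $I=\cF_2+2\,\delta T\,W_-^4v(0)$, where $I$
takes the value $\delta T\,W_-^4v_*(0)$, and
$\delta\ln H=-v_*(0)/2$. Any other $\Psi$ with $\delta I/\delta v=0$
differs from $\Psi_*$ by a solution of the constraint, so
$I[\Psi]\ge I[\Psi_*]$. We try perturbations involving only $v$ and
$\nu$. Expanding eq.(\ref{F}) and using eqs.(\ref{N},\ref{causal}),
\begin{align}
\cF_2\le\int\! dz\,e^{3A}\big[&-\tfrac32(\dot v-2\dot A\nu)^2+3v^2
\nonumber\\
&+6v\nu+\tfrac32\tilde\cN\nu^2\big] \label{upper}
\end{align}
for any function $\tilde\cN\ge\cN$. The exact $\cF_2$ has the same
form, with $\tilde\cN$ replaced by
$\frac13W^2b+\frac49\dot L^2/L^2$. With the source included, the
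right hand side is stationary when
\begin{align}
\dot v&=2\Pi+2\dot A\nu,\qquad
\tilde\cN\nu=-2v-4\dot A\,\Pi,\nonumber\\
\dot\Pi&=-3\dot A\,\Pi-v-\nu, \label{system}
\end{align}
with $e^{3A}\Pi=0$ at $z_+$ and $3e^{3A}\Pi=-W_-^4\delta T$ at $z=0$.
The equation for $v$ does not contain $\tilde\cN$, so such a solution
is an admissible trial, and
\be
\delta T\,v_*(0)\le\delta T\,v(0). \label{compare}
\ee
At a small conformal distance $\hat z$ from either brane,
$e^{3A}\propto\hat z$, $|\dot A|\simeq1/(3\hat z)$, and
$\cN-4\dot A^2$ is bounded. If $\tilde\cN-\cN$ is bounded, and
positive between the branes, (\ref{system}) is therefore a system for
$v$ and $e^{3A}\Pi$ with bounded coefficients. We integrate it towards
smaller $z$, starting from $v(z_+)=1$, and let the result define
$\delta T$.

Put $\dot A=\sinh\vartheta$, $t=(1+e^{-2\vartheta})^{-1/2}$ and
$\chi=e^{-\vartheta}\Pi/v$. We choose $\tilde\cN$ along the way as
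\be
\tilde\cN=\cN+3(1-\chi)+t\chi .
\ee
Near $z_+$ we have $\Pi\simeq\hat z/2$, so $\chi$ starts at $1/3$. It
cannot leave the interval $[0,1]$ as $z$ decreases. At $\chi=0$ we
would have $\dot\Pi=-v(1-2/\tilde\cN)<0$. For the other end we use
$Q=v/(2\Pi)$, which obeys
\be
\dot Q=1+3\dot AQ+2Q^2-4(\dot A+Q)^2/\tilde\cN .
\ee
At $\chi=1$ we have $Q=e^{-\vartheta}/2$. Using
$\ddot A=\dot A^2-1-\cN$,
\begin{align}
\partial_z\big(Q-\tfrac12e^{-\vartheta}\big)
&=2-\frac{e^{2\vartheta}}{\cN+t}-(\cN+2)(1-t^2)\nonumber\\
&\le2-2t-(2-t)(1-t^2)\nonumber\\
&=-t(1-t)^2<0,
\end{align}
where the second line is the inequality between arithmetic and
geometric means. At both ends the solution is driven back inside, so
$0\le e^{-\vartheta}\Pi\le v$ everywhere.

It follows that $\delta T\le0$. If $\delta T$ vanished we would have
$v(0)>0$ and $\nu(0)=0$, and eq.(\ref{system}) would make $\Pi$
negative at small $z$. So $\delta T<0$. Near our brane
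$e^{-\vartheta}\simeq3z/2$ and $e^{3A}\simeq2\pi\beta_-W_-^4z$, and
eq.(\ref{compare}) gives
\be
v_*(0)\ge v(0)\ge\frac{|\delta T|}{4\pi\beta_-},
\ee
which is eq.(\ref{bound}).

\vspace{0.3cm}{\bf 5. Conclusions.} We have shown that the property
proposed in \cite{navarro,carroll}, a 4D curvature that does not
depend on the tension of a codimension two brane, is compatible with
conserved and quantized fluxes and with stability. In the theory
(\ref{lag},\ref{theory}) it holds exactly over the range
(\ref{range}), every scalar is massive, and the Kaluza-Klein gravitons
lie far above the Hubble scale. We have also found what it costs. In a
stable, rotationally symmetric vacuum with matter obeying
eq.(\ref{causal}), $H^4(2\pi-T)$ cannot decrease as $T$ grows. So $H$
can be constant only if the bulk is superluminal or violates the null
energy condition.

These results do not solve the CCP. The function $u$ and the relation
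(\ref{fluxes}) between flux and hidden tension are tuned, and we know
of no symmetry that protects them. A superluminal Lagrangian is not
expected to have a conventional ultraviolet completion \cite{adams}.
Most importantly, by eq.(\ref{planck}) the energy density $3H^2M_4^2$
inferred by a 4D observer is $2\pi-T$ in 6D Planck units, which is not
small for generic $T$. Eq.(\ref{firstlaw}) shows that no other choice
of bulk matter with constant $H$ can remove this dependence on $T$.
Our stability analysis is classical and linear, and for the vectors
and scalars it gives the sign of $m^2$ but not its size. We have not
excluded distant vacua with the same fluxes, nor followed the
evolution through a sudden change of the tension.

\end{document}
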